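\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
{\Large\bf The Capacity Region for Secret Key and Multiple Private Key Generation from Finite Linear Sources}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Any number of terminals observe correlated sources and talk over a public channel. They must generate a common secret key together with private keys for several subgroups, each private key being hidden from all terminals outside its subgroup. Ye and Narayan raised this problem, and Zhang, Lai, Liang and Wang solved it for three terminals and one private key. In this paper, the capacity region for a common key and private keys for all pairs is determined for every finite linear source and every number of terminals. The result extends to private keys for all triples when the source is binary, and to any hierarchy of clearance levels when the source is hypergraphical. For an arbitrary family of subgroups, the exact region of linear protocols is obtained. One round of discussion suffices, with zero error and perfect secrecy. The scheme embeds the keys in the source and is analyzed through noncommutative rank. The converse comes from a relative entropy bound that holds for arbitrary sources.
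\end{abstract}

\section{Introduction}

Maurer \cite{Maurer} and Ahlswede and Csisz\'ar \cite{AC} showed that two terminals can turn correlated observations into a secret key by public discussion. Csisz\'ar and Narayan \cite{CN} found the capacity of a single key for any number of terminals. They treated both a secret key (SK), which is hidden from an eavesdropper who hears the discussion, and a private key (PK), which is also hidden from some of the terminals taking part. Chan and Zheng \cite{CZ} expressed the capacity of a key shared by all terminals as a minimum over partitions.

A network usually needs several keys at once. Ye and Narayan \cite{YN05} described the general problem, in which $m$ terminals generate one SK and a PK for every proper subgroup. They gave bounds for two cases with three terminals: two PKs \cite{YN04}, and one SK with one PK \cite{YN05}. Zhang, Lai, Liang and Wang \cite{ZLLW} determined the region in the second case and named more than three terminals as future work. Other studies of multiple keys concern particular topologies, such as pairwise independent networks \cite{LH} and networks with a base station \cite{ZLLS,CY}.

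The difficulty in larger networks is that the same discussion serves all the keys. The messages of several terminals must be informative enough for each group to agree, and yet redundant when seen by the terminals outside the group. Independent random binning does not arrange such redundancy. Indeed, Example 1 below shows that with four terminals the SK-PK region is no longer a function of the entropies of the source.

Our main contribution is the capacity region for finite linear sources, with any number of terminals, one SK, and a PK for every pair. These sources, in which each terminal sees a linear function of a uniform vector, are a standard model in key agreement \cite{CZ,CKVZ,VCKZ}. The same formula covers PKs for triples over the binary field, and nested groups of any size for hypergraphical sources. It therefore solves the full Ye--Narayan problem for all linear sources with three terminals (four keys) and all binary linear sources with four terminals (eleven keys). For any family of groups and any field, we determine the region of linear protocols. We do not determine the region of general nonlinear sources, for which we give only an outer bound.

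The proofs draw on several earlier ideas. Aligning the linear messages of different terminals goes back to K\"orner and Marton \cite{KM}. The existence of our codes follows from the characterization of noncommutative rank by shrunk subspaces \cite{FR,IQS}. The reduction from subspaces to partitions adapts the submodularity method behind linear versions of Kneser's theorem \cite{BSZ} (see \cite{MZ} for coordinatewise products). Comparing the source with a conditionally independent one is a known converse technique for a single key \cite{CN,TW}, and common functions of the observations appear in the bounds of \cite{YN04,VCKZ}. The new ingredients are a code that embeds the keys in the source, and a resampling argument that charges many overlapping keys to one relative entropy.

Section \ref{sec:model} gives the model and Section \ref{sec:main} the results. Sections \ref{sec:ach} and \ref{sec:conv} prove achievability and the converses. Section \ref{sec:concl} concludes.

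\section{System Model}\label{sec:model}

Let $M=\{1,\dots,m\}$ be the set of terminals, and let $X=(X_1,\dots,X_m)$ have distribution $P$ on a finite product alphabet $\mathcal{X}$. We write $X_B=(X_i)_{i\in B}$ and $B^c=M\setminus B$. Terminal $i$ observes the component $X_i^n$ of $n$ independent copies $X^n$ of $X$.

The terminals then broadcast in turn, for any finite number of rounds. Each transmission is a function of the sender's observation and the earlier transmissions. The whole transcript is denoted by $\bF$, and $\bF(x)$ is the transcript produced by an input $x\in\mathcal{X}^n$. Once the earlier transmissions are fixed, each transmission constrains only its sender's input. Hence every transcript $f$ has the \emph{box property}
\begin{equation}\label{eq:box}
\{x:\bF(x)=f\}=\Omega_1(f)\times\cdots\times\Omega_m(f)
\end{equation}
for some sets $\Omega_i(f)$. As in \cite{YN05,ZLLW}, the terminals do not randomize.

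A \emph{key structure} is a family $\cA$ of subsets of $M$, each of size at least two, with $M\in\cA$. The key of $M$ is the SK and the other keys are PKs. For $A\in\cA$, each terminal $i\in A$ outputs $K_{A,i}=\kappa_{A,i}(X_i^n,\bF)$ in an alphabet $\mathcal{K}_A$.

\begin{definition}
A protocol is an $\epsilon$-protocol if, for all $A\in\cA$ and $i,j\in A$,
\begin{align}
\Pr\{K_{A,i}\ne K_{A,j}\}&\le\epsilon,\label{eq:agree}\\
I(K_{A,i};\bF,X^n_{A^c})&\le n\epsilon,\label{eq:secret}\\
H(K_{A,i})&\ge\log|\mathcal{K}_A|-n\epsilon.
\end{align}
A nonnegative vector $R=(R_A)_{A\in\cA}$ is achievable if, for every $\epsilon>0$ and all large $n$, some $\epsilon$-protocol has $H(K_{A,i})\ge n(R_A-\epsilon)$ for all $A$ and $i\in A$. The capacity region is the set of achievable vectors.
\end{definition}

\begin{definition}
The source is linear over $\FF=\FF_q$ if each $X_i$ takes values in a finite-dimensional $\FF$-vector space $E_i$, and $X$ is uniform on a subspace $V$ of $E=E_1\oplus\cdots\oplus E_m$. A protocol is linear if all transmissions and all maps $\kappa_{A,i}$ are $\FF$-linear.
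\end{definition}

For linear sources we take logarithms to base $q$, so that entropies are dimensions. A linear source is \emph{hypergraphical} if it consists of independent uniform symbols, one for each hyperedge $h\subseteq M$ (repetitions are allowed), each observed by exactly the terminals in $h$.

\section{Main Results}\label{sec:main}

\subsection{Preliminaries}

For a partition $\cP$ of $M$, let
\[
T(\cP)=\sum_{C\in\cP}H(X_C)-H(X).
\]
By \cite{CN,CZ}, the capacity of the SK alone is
\begin{equation}\label{eq:single}
\min_{\cP:\,|\cP|\ge2}\frac{T(\cP)}{|\cP|-1}.
\end{equation}
For $m=3$ and one PK for $\{1,2\}$, the region of \cite{YN05,ZLLW} is
\begin{gather*}
R_S\le I(X_3;X_1X_2),\qquad R_P\le I(X_1;X_2|X_3),\\
R_S+R_P\le\min\{I(X_1;X_2X_3),I(X_2;X_1X_3)\},\\
2R_S+R_P\le H(X_1)+H(X_2)+H(X_3)-H(X).
\end{gather*}

Now consider a linear source. For $A\in\cA$, define
\[
N_A=\{v\in V: v_i=0\text{ for all }i\notin A\}.
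\]
These are the changes of the source that the terminals outside $A$ cannot see. In particular, $N_M=V$.

For $s\in\FF^A$ and $v\in E$, let $s\cdot v$ be the vector with components $s_iv_i$ for $i\in A$ and $0$ elsewhere. The same notation applies to $v\in E^n$. For subspaces $S$ and $N$, let $S\cdot N$ be the span of all products $s\cdot v$ with $s\in S$ and $v\in N$. Let $\one_B$ be the indicator vector of $B$. Thus $\one_B\cdot N$ is the projection of $N$ onto the terminals in $B$.

A \emph{family} $S=(S_A)_{A\in\cA}$ is a choice of subspaces with $\one_A\in S_A\subseteq\FF^A$. To each family we attach the inequality
\begin{equation}\label{eq:S}
\sum_{A\in\cA}(\dim S_A-1)R_A\ \le\ \Delta(S):=\dim\Big(\sum_{A\in\cA}S_A\cdot N_A\Big)-\dim V.
\end{equation}
We call $S_A$ a \emph{partition space} if it is spanned by the indicators of the blocks of a partition of $A$.

\subsection{Main Theorems}

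\begin{theorem}\label{th:main}
Let the source be linear over $\FF_q$, with any number of terminals. Suppose that one of the following holds.
\begin{enumerate}
\item[(i)] Every $A\in\cA$ other than $M$ has two elements.
\item[(ii)] $q=2$, and every $A\in\cA$ other than $M$ has at most three elements.
\item[(iii)] The source is hypergraphical, and any two members of $\cA$ are nested or disjoint.
\end{enumerate}
Then the capacity region is the set of $R\ge0$ such that
\begin{equation}\label{eq:Q}
\sum_{A\in\cA}(|\cQ_A|-1)R_A\ \le\ \dim\Big(\sum_{A\in\cA}\ \sum_{B\in\cQ_A}\one_B\cdot N_A\Big)-\dim V
\end{equation}
for every choice of partitions $\cQ_A$ of the sets $A\in\cA$. Every rational point of the region is attained at a finite block length by a noninteractive linear protocol with zero error, perfect secrecy and exactly uniform keys.
\end{theorem}

A source that is linear over $\FF_{2^k}$ is also linear over $\FF_2$, so case (ii) covers characteristic two. For general key structures, subspaces take the place of partitions.

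\begin{theorem}\label{th:linear}
For every linear source and every key structure, the vectors achievable by linear protocols are exactly the $R\ge0$ that satisfy \eqref{eq:S} for every family $S$. Rational points are attained as in Theorem \ref{th:main}.
\end{theorem}

The converse of Theorem \ref{th:main} follows from the next bound, which does not assume linearity.

\begin{theorem}\label{th:outer}
Let $P$ be any finite source. For $t=1,\dots,r$, let $A_t\in\cA$, let $B_t$ be a nonempty subset of $A_t$, and let $U_t=u_t(X_{B_t})$ for some function $u_t$. Assume that
\begin{enumerate}
\item[(a)] for $s<t$, either $B_t\subseteq B_s$ or $B_t\cap B_s=\emptyset$;
\item[(b)] for each $A$, the sets $B_t$ with $A_t=A$ are disjoint and do not cover $A$;
\item[(c)] under $P$, each $U_t$ is also a function of $X_{A_t^c}$.
\end{enumerate}
Let $Q$ be any distribution on $\mathcal{X}$ under which $X_{B_t}-U_t-X_{B_t^c}$ is a Markov chain for every $t$. Then every achievable $R$ satisfies
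\[
\sum_{t=1}^rR_{A_t}\le D(P\|Q).
\]
\end{theorem}

With a single PK, Theorem \ref{th:main} gives the $m$-terminal counterpart of the region of \cite{ZLLW}. For $C\supseteq\{1,2\}$, let $J_C$ collect the linear functions of $X_1$ that are also linear functions of $X_{C\setminus\{1\}}$. This is the G\'acs--K\"orner common part \cite{GK} of these two variables.

\begin{corollary}\label{cor}
For a linear source with $m\ge3$ and $\cA=\{M,\{1,2\}\}$, the SK-PK capacity region consists of the nonnegative pairs that meet the following conditions for every partition $\cP$ of $M$. If $\cP$ separates $1$ from $2$, then
\[
(|\cP|-1)R_S+R_P\le T(\cP).
\]
If $1$ and $2$ lie in the same block $C$, then
\[
(|\cP|-1)R_S\le T(\cP),\qquad (|\cP|-1)R_S+R_P\le T(\cP)+H(J_C|X_3,\dots,X_m).
\]
\end{corollary}
\begin{proof}See Appendix \ref{app:cor}.\end{proof}

Two examples explain the form and the scope of these results.

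\medskip
\noindent\emph{Example 1: entropies do not determine the region.} Let $a,b,c\in\FF_2$ and $r\in\FF_2^2$ be independent and uniform. Put
\[
X_1=(a,b),\quad X_2=(a,c),\quad X_3=r,\quad X_4=r+W,
\]
where either $W=(b,c)$ or $W=(a,b+c)$. In both cases each of $X_1,X_2,W$ has entropy $2$, and any two of them determine $(a,b,c)$. The two sources therefore have the same entropy $H(X_B)$ for every $B$.

For the first source, use $a$ as the PK and apply \eqref{eq:single} to the remaining symbols. The partition into singletons gives $2/3$ and every other partition gives at least $1$, so $(R_S,R_P)=(2/3,1)$ is achievable. For the second source, take $\cP=\{\{1,2\},\{3\},\{4\}\}$. Here $T(\cP)=2$, and $J_{\{1,2\}}=a$ is a function of $(X_3,X_4)$. Corollary \ref{cor} gives $2R_S+R_P\le2$, which excludes $(2/3,1)$.

\medskip
\noindent\emph{Example 2: linear protocols can be suboptimal for a triple over $\FF_3$.} Let $(x_1,x_2,x_3)$ be uniform subject to $x_1+x_2+x_3=0$, and let $r,t_1,t_2,t_3$ be further independent uniform symbols. Put $X_i=(x_i,t_i)$ for $i\le3$, $X_4=r$ and $X_5=r+x_1-x_2$. Consider PKs for $A=\{1,2,3\}$ and $B=\{4,5\}$.

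Take $S_M=\langle\one_M\rangle$, $S_A=\langle\one_A,(1,-1,0)\rangle$ and $S_B=\FF_3^B$. Since $x_1=x_2=x_3$ on $N_A$, the sum of subspaces in \eqref{eq:S} lies in the hyperplane $x_1+x_2+x_3=0$, which has dimension $\dim V+1$. Thus linear protocols have $R_A+R_B\le1$.

Now let each terminal $i\le3$ announce $x_i-t_i$ and whether $t_i=0$. With probability $2/27$, no $t_i$ is zero and the announced differences sum to zero. Then $t_1=t_2=t_3$, so $x_1-x_2$ is public, while $t_1$ is uniform on $\{1,2\}$ given the transcript and $(X_4,X_5)$. In all other cases the terminals announce $x_1$ and $x_2$. Terminal 5 always recovers $r$, which serves as the key of $B$. This achieves $R_B=1$ together with $R_A=\frac{2}{27}\log_32>0$.

\section{Achievability Proof}\label{sec:ach}

\subsection{Technical Proof}

We prove the achievability parts of Theorems \ref{th:main} and \ref{th:linear} together. Let $\Fb$ be the algebraic closure of $\FF$. Inequality \eqref{eq:S} also makes sense for families over $\Fb$, after extending scalars in $V$ and the $N_A$. Call a family \emph{closed} if $S_A|_B\subseteq S_B$ whenever $B\subseteq A$ are members of $\cA$, where $|_B$ denotes restriction to the coordinates in $B$.

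\begin{lemma}\label{le:kneser}
Let $R\ge0$. If some family over $\Fb$ violates \eqref{eq:S}, then so does some closed family over $\FF$. Under any of the hypotheses (i)--(iii), this closed family can be chosen to consist of partition spaces.
\end{lemma}
\begin{proof}See Appendix \ref{app:kneser}.\end{proof}

For partition spaces, \eqref{eq:S} is \eqref{eq:Q}. Hence, in either theorem, a vector $R$ in the stated region satisfies \eqref{eq:S} for every family over $\Fb$. Both regions are rational polyhedra, and codes can be used repeatedly on consecutive blocks. It is therefore enough to attain each rational $R$ at one block length.

\medskip
\underline{Codebook Generation}: A codebook consists of linear maps $G_A:\FF^{d_A}\to N_A^n$, one for each $A\in\cA$. Given vectors $k_{A,i}\in\FF^{d_A}$ for $A\in\cA$ and $i\in A$, define $w\in E^n$ by
\begin{equation}\label{eq:w}
w_i=\sum_{A\ni i}(G_Ak_{A,i})_i.
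\end{equation}
The codebook is \emph{good} if $w\in V^n$ implies that, for each $A$, the vector $k_{A,i}$ is the same for all $i\in A$.

Equivalently, with $L_A=\FF^A/\langle\one_A\rangle$, the codebook is good if the map
\begin{equation}\label{eq:theta}
\Theta:\ \bigoplus_{A\in\cA}L_A\otimes\FF^{d_A}\longrightarrow E^n/V^n,\qquad s\otimes k\longmapsto s\cdot G_Ak
\end{equation}
is injective. This map is well defined because $\one_A\cdot G_Ak\in V^n$. It sends $\sum_{A,i}\one_{\{i\}}\otimes k_{A,i}$ to the class of $w$, which gives the equivalence. We show below that a good codebook with $d_A=nR_A$ exists. Fix one and make it public.

\medskip
\underline{Encoding and Transmission}: Let
\[
C_i=\Big\{\sum_{A\ni i}(G_Ak_A)_i\ :\ k_A\in\FF^{d_A}\Big\}\subseteq E_i^n.
\]
Terminal $i$ broadcasts the coset $X_i^n+C_i$. Nothing else is sent, so $\bF$ is a linear function of $X^n$.

\medskip
\underline{Decoding}: We need two facts. First,
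\begin{equation}\label{eq:kernel}
\{v\in V^n:\bF(v)=0\}=\Big\{\sum_AG_Ak_A\ :\ k_A\in\FF^{d_A}\Big\}.
\end{equation}
The right side lies in the left because $G_Ak_A$ vanishes outside $A$. Conversely, a vector on the left has the form \eqref{eq:w}, and goodness makes $k_{A,i}$ independent of $i$.

Second, for each $i$ the map
\begin{equation}\label{eq:local}
(k_A)_{A\ni i}\longmapsto\sum_{A\ni i}(G_Ak_A)_i
\end{equation}
is injective. Indeed, suppose the sum is zero. Put $k_{A,i}=k_A$, and $k_{A,j}=0$ for all $j\ne i$. Then $w=0\in V^n$. Since $|A|\ge2$, goodness gives $k_A=0$ for every $A\ni i$.

\medskip
\underline{Key Generation}: Fix a linear map $\rho:\bF(V^n)\to V^n$ with $\bF(\rho(f))=f$. By the two facts, there are unique vectors $K_A\in\FF^{d_A}$ such that
\begin{equation}\label{eq:decomp}
X^n=\rho(\bF)+\sum_AG_AK_A.
\end{equation}
These are the keys. Terminal $i$ computes $X_i^n-\rho(\bF)_i$ and inverts \eqref{eq:local}. It obtains every $K_A$ with $i\in A$, linearly and without error.

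\medskip
\underline{Analysis of Secrecy and Uniformity}: Equation \eqref{eq:decomp} is a bijection between $V^n$ and $\bF(V^n)\times\prod_A\FF^{d_A}$. Thus $\bF$ and the keys are uniform and mutually independent. For $j\notin A$, the same equation writes $X_j^n$ as a function of $\bF$ and keys other than $K_A$. Hence $I(K_A;\bF,X^n_{A^c})=0$.

\medskip
\underline{Existence of a Codebook}: We use the following known result on noncommutative rank (see \cite{FR} and \cite[Section 1.2]{IQS}).

\begin{quote}
Let $\cB$ be a linear space of maps $\cU\to\cW$ between finite-dimensional spaces over an algebraically closed field. Suppose that $\dim\cB(\cU')\ge\dim\cU'$ for every subspace $\cU'\subseteq\cU$, where $\cB(\cU')$ is the span of the images. Then, for some $t\ge1$, the space $\cB\otimes\mathrm{Mat}_{t\times t}$ contains an injective map.
\end{quote}

The references state this for $\dim\cU=\dim\cW$. For the general case, add to $\cU$ a summand of dimension $\dim\cW-\dim\cU$, and add to $\cB$ all maps from that summand to $\cW$. The hypothesis is preserved, since a subspace not contained in $\cU$ now has image $\cW$. Restricting to $\cU$ gives the conclusion.

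Write $R_A=p_A/d$ with integers $p_A\ge0$ and $d\ge1$. For $u\in N_A$, let $\mu_{A,u}:L_A\to E/V$ be the map $s\mapsto s\cdot u$. Extend scalars to $\Fb$ and put
\[
\cU=\bigoplus_AL_A\otimes\Fb^{\,p_A},\qquad \cW=(E/V)\otimes\Fb^{\,d}.
\]
Let $\cB$ be spanned by the maps $\mu_{A,u}\otimes g$, where $g:\Fb^{\,p_A}\to\Fb^{\,d}$ is linear. Each such map is taken to be zero on the other summands of $\cU$.

Let $\cU'\subseteq\cU$ be a subspace. Define $S_A/\langle\one_A\rangle$ as the span of all vectors $(\mathrm{id}\otimes\lambda)y_A$, where $y_A$ is the $A$-component of a vector of $\cU'$ and $\lambda$ is a linear form on $\Fb^{\,p_A}$. Then $\cU'\subseteq\bigoplus_A(S_A/\langle\one_A\rangle)\otimes\Fb^{\,p_A}$. Taking $g$ of rank one shows that $\cB(\cU')$ contains $\big((\sum_AS_A\cdot N_A)/V\big)\otimes\Fb^{\,d}$. By \eqref{eq:S},
\[
\dim\cU'\ \le\ \sum_Ap_A(\dim S_A-1)\ \le\ d\,\Delta(S)\ \le\ \dim\cB(\cU').
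\]

The cited result now gives an injective map
\[
\sum_{A,\alpha}\mu_{A,u_{A,\alpha}}\otimes g_{A,\alpha},
\]
where $(u_{A,\alpha})_\alpha$ is an $\FF$-basis of $N_A$ and $g_{A,\alpha}$ is a $dt\times p_At$ matrix over $\Fb$. All the entries lie in an extension of $\FF$ of some finite degree $e$. Regard each $g_{A,\alpha}$ as an $\FF$-linear map $\FF^{p_Ate}\to\FF^{dte}$. The displayed map stays injective. It is the map $\Theta$ of the codebook
\[
G_Ak=\sum_\alpha u_{A,\alpha}\otimes g_{A,\alpha}k\ \in\ N_A\otimes\FF^n=N_A^n,\qquad n=dte.
\]
This codebook is good and has $d_A=nR_A$. \hfill$\square$

\subsection{Intuitive Justification}

In a binning scheme the messages are chosen first, and the keys are extracted from what remains. Here the order is reversed. Each key is placed along directions that its outsiders cannot see, and each terminal then reveals everything except those directions. Secrecy holds by construction, and the messages are aligned because they all come from the same maps $G_A$.

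The only danger is that some source realization looks to different terminals like different values of a key. A family $S$ describes a pattern of such disagreements. The left side of \eqref{eq:S} counts their degrees of freedom, and the right side counts the linear relations of the source that can rule them out.

The proof also avoids listing the inequalities. If $S$ violates \eqref{eq:S}, then $\cB$ maps $\bigoplus_A(S_A/\langle\one_A\rangle)\otimes\Fb^{\,p_A}$ into a space of smaller dimension. Membership of $R$ is thus a single noncommutative rank test. For fixed $q$, the algorithm of \cite{IQS2} performs it in time polynomial in $m$, $\dim E$, $|\cA|$, $d$ and the $p_A$.

\section{Converse Proof}\label{sec:conv}

\subsection{Technical Proof}

Throughout, $\delta$ denotes a quantity that tends to zero as $\epsilon\to0$ and $n\to\infty$. We first record that a key stays secret even when all the other keys are disclosed.

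\begin{lemma}\label{le:indep}
In an $\epsilon$-protocol, for all $A\in\cA$ and $i\in A$,
\[
H\big(K_{A,i}\,\big|\,\bF,X^n_{A^c},(K_{B,j})_{B\ne A,\,j\in B}\big)\ge H(K_{A,i})-n\delta.
\]
\end{lemma}
\begin{proof}See Appendix \ref{app:indep}.\end{proof}

\underline{Proof of Theorem \ref{th:outer}}: We may assume $D(P\|Q)<\infty$. Fix an $\epsilon$-protocol for $R$, and put $Y^0=X^n$ and $\bF=\bF(X^n)$. We construct random sequences $Y^1,\dots,Y^r\in\mathcal{X}^n$ in turn.

At step $t$, let $Z_t$ consist of
\begin{itemize}
\item the letterwise values of $u_t$ on $Y^{t-1}_{B_t}$, and
\item the values $\kappa_{A,i}(Y_i^{t-1},\bF)$ for all $i\in B_t$ and all $A\ni i$ with $A\ne A_t$.
\end{itemize}
Thus $Z_t$ is a function of $(\bF,Y^{t-1}_{B_t})$. Set $Y^t_{B_t^c}=Y^{t-1}_{B_t^c}$. Draw $Y^t_{B_t}$ from the conditional law of $Y^{t-1}_{B_t}$ given $(\bF,Z_t)$, conditionally independently of all earlier variables. The construction has four properties.

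\begin{enumerate}
\item The pairs $(\bF,Y^t_{B_t})$ and $(\bF,Y^{t-1}_{B_t})$ have the same law, and they give the same value of $Z_t$.

\item We have $\bF(Y^t)=\bF$ almost surely. Indeed, property 1 and induction give $Y_i^t\in\Omega_i(\bF)$ for every $i$, and \eqref{eq:box} applies.

\item The pair $(\bF,Y^{t-1}_{B_t})$ has the law of $(\bF,X^n_{B_t})$. By (a), each earlier step either leaves $B_t$ untouched or resamples a superset of $B_t$. In the second case property 1 applies.

\item We have $\mathrm{E}\log Q^n(Y^t)=\mathrm{E}\log Q^n(Y^{t-1})$. By the Markov assumption, $Q(x)=Q(x_{B_t}|u)\,Q(u,x_{B_t^c})$ with $u=u_t(x_{B_t})$. Step $t$ preserves the law of the argument of the first factor and the value of the argument of the second.
\end{enumerate}

By properties 1 and 2, the pair $(\bF,Z_t)$ is a function of $Y^{t-1}$ and also of $Y^t$. Therefore
\begin{align*}
H(Y^{t-1})&=H(\bF,Z_t,Y^{t-1}_{B_t^c})+H(Y^{t-1}_{B_t}\,|\,\bF,Z_t,Y^{t-1}_{B_t^c}),\\
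H(Y^{t})&=H(\bF,Z_t,Y^{t-1}_{B_t^c})+H(Y^{t-1}_{B_t}\,|\,\bF,Z_t).
\end{align*}
Subtracting,
\begin{equation}\label{eq:gain}
H(Y^t)-H(Y^{t-1})=I(Y^{t-1}_{B_t};Y^{t-1}_{B_t^c}\,|\,\bF,Z_t).
\end{equation}

We bound this from below. Write $A=A_t$ and choose $i\in B_t$. By (b), choose $j\in A$ outside every $B_s$ with $A_s=A$. An earlier step with $A_s=A$ touches neither $i$ nor $j$. An earlier step with $A_s\ne A$ preserves their estimates of the key of $A$, by property 1. Hence
\[
\kappa_{A,i}(Y_i^{t-1},\bF)=K_{A,i},\qquad \kappa_{A,j}(Y_j^{t-1},\bF)=K_{A,j}.
\]
Each estimate takes at most $|\mathcal{X}|^n$ values. By \eqref{eq:gain}, \eqref{eq:agree} and Fano's inequality,
\[
H(Y^t)-H(Y^{t-1})\ge I(K_{A,i};K_{A,j}|\bF,Z_t)\ge H(K_{A,i}|\bF,Z_t)-n\delta.
\]
The triple $(K_{A,i},\bF,Z_t)$ is a function of $(\bF,Y^{t-1}_{B_t})$. By property 3, we may compute the last entropy with $X^n$ in place of $Y^{t-1}$. There, by (c), $Z_t$ is a function of $X^n_{A^c}$ and the estimates of the other keys. Lemma \ref{le:indep} gives
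\[
H(Y^t)-H(Y^{t-1})\ge n(R_{A_t}-\delta).
\]
Finally, sum over $t$. Nonnegativity of relative entropy and property 4 give
\[
n\sum_t(R_{A_t}-\delta)\le H(Y^r)-H(X^n)\le-\mathrm{E}\log Q^n(Y^r)-H(X^n)=nD(P\|Q).
\]
Letting $\delta\to0$ completes the proof. \hfill$\square$

\medskip
\underline{Converse of Theorem \ref{th:main}}: By Lemma \ref{le:kneser}, it suffices to prove \eqref{eq:Q} for partitions whose partition spaces form a closed family. Let
\[
V'=\sum_A\sum_{B\in\cQ_A}\one_B\cdot N_A\ \supseteq\ V,
\]
and let $Q$ be uniform on $V'$. Then $D(P\|Q)=\dim V'-\dim V$.

Order the members of $\cA$ by nonincreasing size. For each $A$ in turn, list the pairs $(A,B)$ with $B\in\cQ_A$, omitting one largest block. This gives a sequence $(A_t,B_t)$ that satisfies (b), and $A$ appears in it $|\cQ_A|-1$ times.

Condition (a) holds as well. In cases (i) and (ii), the list starts with disjoint blocks of $\cQ_M$, and all later sets are singletons. In case (iii), for $s<t$ the set $A_t$ is disjoint from $A_s$ or contained in it. If it is contained, closedness puts each block of $\cQ_{A_t}$ inside a block of $\cQ_{A_s}$.

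Let $U_t$ be the class of $X_{B_t}$ modulo the projection of $N_{A_t}$ onto $B_t$. Two vectors of $V$ that agree outside $A_t$ differ by an element of $N_{A_t}$, which gives (c). The distribution $Q$ is invariant under translation by $\one_{B_t}\cdot N_{A_t}$. So under $Q$, given $U_t$ and $X_{B_t^c}$, the vector $X_{B_t}$ is uniform on its class. This is the required Markov chain, and Theorem \ref{th:outer} yields \eqref{eq:Q}. \hfill$\square$

\medskip
\underline{Converse of Theorem \ref{th:linear}}: Take a linear $\epsilon$-protocol for $R$ with $\epsilon<1/2$. A nonzero linear function of a uniform vector is nonzero with probability at least $1/2$. Hence, for each $A$, all estimates $K_{A,i}$ coincide with one linear map $K_A$ on $V^n$. Let
\[
D_A=\{v\in N_A^n:\ \bF(v)=0,\ K_B(v)=0\text{ for all }B\ne A\}.
\]
The number $d_A=\dim K_A(D_A)$ is the conditional entropy in Lemma \ref{le:indep}, so $d_A\ge n(R_A-\delta)$. Choose a linear map $G_A:\FF^{d_A}\to D_A$ such that $K_A\circ G_A$ is injective.

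This codebook is good. Suppose that the vector $w$ in \eqref{eq:w} lies in $V^n$. Its $i$th component agrees with that of $v^{(i)}=\sum_{A\ni i}G_Ak_{A,i}$, and $\bF(v^{(i)})=0$. By \eqref{eq:box}, $\bF(w)=0$. For $i\in A$ we then have
\[
K_A(w)=\kappa_{A,i}(w_i,0)=K_A(v^{(i)})=K_A(G_Ak_{A,i}).
\]
Thus $k_{A,i}$ does not depend on $i$.

For any family $S$, the injective map \eqref{eq:theta} sends $\bigoplus_A(S_A/\langle\one_A\rangle)\otimes\FF^{d_A}$ into $(\sum_AS_A\cdot N_A)^n/V^n$. Hence $\sum_A(\dim S_A-1)d_A\le n\Delta(S)$, and \eqref{eq:S} follows. \hfill$\square$

\subsection{Intuitive Justification}

Suppose that some of the holders of a key redraw their observations, keeping the transcript, their other keys, and the information they share with the outsiders. They then hold a fresh value of that key, so the joint entropy rises by at least the length of the key. The other keys are undisturbed, and the operation can be repeated for each of them. For a linear source, all the redrawn sequences remain in $(V')^n$. The total rise therefore cannot exceed $n(\dim V'-\dim V)$.

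\section{Conclusion}\label{sec:concl}

For finite linear sources with any number of terminals, we have determined the capacity region of a common key together with all pairwise private keys. We have also determined it for triples in characteristic two and for nested groups over hypergraphical sources. In all these cases one round of linear discussion is optimal. For an arbitrary key structure we have found the exact region of linear protocols, and Example 2 shows that it can be smaller than the capacity region. We leave open whether this can happen over $\FF_2$, and what the capacity region is when it does happen.

\appendix
\bigskip
\noindent{\Large\bf Appendix}

\section{Proof of Lemma \ref{le:kneser}}\label{app:kneser}

Work over $\Fb$ and put
\[
\phi(S)=\Delta(S)-\sum_A(\dim S_A-1)R_A.
\]
By assumption $\phi(S)<0$ for some family $S$. Replace each $S_B$ by $\sum_{A\supseteq B}S_A|_B$. The new family is closed. The space $\sum_AS_A\cdot N_A$ is unchanged, because $N_B\subseteq N_A$ for $B\subseteq A$. Since $R\ge0$, the value of $\phi$ does not increase. So the minimum of $\phi$ over closed families is negative. It is attained because $\phi$ takes finitely many values.

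\medskip
\emph{The smallest minimizer.} Componentwise sums and intersections of closed families are closed. The space $\sum_AS_A\cdot N_A$ formed from $S+S'$ is the sum of those formed from $S$ and $S'$. The space formed from $S\cap S'$ lies in their intersection. The dimension formula for subspaces therefore gives
\[
\phi(S\cap S')+\phi(S+S')\le\phi(S)+\phi(S').
\]
Thus the intersection of two closed minimizers is a minimizer. A closed minimizer $S^*$ of least total dimension is consequently contained in every closed minimizer.

The Frobenius automorphism $x\mapsto x^q$ preserves $\phi$ and closedness, because the spaces $N_A$ are defined over $\FF$. By uniqueness it fixes $S^*$. It then fixes the reduced echelon basis of each $S_A^*$, so these bases have entries in $\FF$. This proves the first statement.

\medskip
\emph{Invariance under multiplication.} We claim that
\begin{equation}\label{eq:module}
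z|_B\,S_B^*\subseteq S_B^*\qquad\text{for all }z\in S_A^*\text{ and all }B\in\cA\text{ with }B\subseteq A,
\end{equation}
with coordinatewise products. We prove this for $A=M$ in all cases. In case (iii) we prove it for every $A$, by induction from larger sets to smaller ones.

First let $z\in S_A^*$ have no zero coordinate. Define $S'_B=(z|_B)^{-1}S_B^*$ for $B\subseteq A$, and $S'_B=S_B^*$ otherwise. Since $z|_B\in S_B^*$ for $B\subseteq A$, every $S'_B$ contains $\one_B$.

The family $S'$ is closed. For $B\subseteq A'$ in $\cA$, the inclusion $S'_{A'}|_B\subseteq S'_B$ is clear if both spaces or neither were rescaled. The remaining possibility is $B\subseteq A$ and $A'\not\subseteq A$. This cannot occur for $A=M$, and in case (iii) it forces $A'\supsetneq A$. For $s\in S^*_{A'}$, the induction hypothesis then gives $s|_A\,z\in S_A^*$. Restricting to $B$ shows that $s|_B\in S'_B$.

Next, $\phi(S')=\phi(S^*)$. The dimensions of the $S_B$ are unchanged. If $A=M$, the space $\sum_BS_B\cdot N_B$ is moved by the invertible map $v\mapsto z^{-1}\cdot v$. In case (iii), $N_B$ is spanned by the hyperedges contained in $B$. Every closed family then satisfies
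\[
\dim\sum_BS_B\cdot N_B=\sum_h\dim\big(S_{B(h)}|_h\big),
\]
where $B(h)$ is the smallest member of $\cA$ containing $h$. Rescaling coordinates changes none of these terms.

Hence $S'$ is a closed minimizer and $S^*\subseteq S'$. This is \eqref{eq:module} for the chosen $z$. For a general $z\in S_A^*$, choose $\lambda\in\Fb$ such that $z+\lambda\one_A$ has no zero coordinate, and apply the result to that vector. The claim follows.

\medskip
\emph{Partitions.} Whenever \eqref{eq:module} holds for $A$, the space $S_A^*$ is closed under products. Declare $i\sim j$ if $s_i=s_j$ for all $s\in S_A^*$. Fix $i$, and for each $j\not\sim i$ choose $s\in S_A^*$ with $s_i\ne s_j$. The product over these $j$ of the vectors $(s-s_j\one_A)/(s_i-s_j)$ is the indicator of the class of $i$. So $S_A^*$ is the partition space of $\sim$.

This settles case (iii), and it settles $A=M$ in cases (i) and (ii). For the other sets $A$, recall that $S_A^*$ has a basis over $\FF$. A subspace that contains $\one_A$ and has dimension $1$ or $|A|$ is a partition space. The only other possibility is $q=2$, $|A|=3$ and dimension two. The space is then spanned by $\one_A$ and some $\one_B$, and is again a partition space. \hfill$\square$

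\section{Proof of Lemma \ref{le:indep}}\label{app:indep}

By Fano's inequality, any two estimates of the same key satisfy
\[
H(K_{B,j}|K_{B,j'})\le\eta:=1+n\epsilon\log|\mathcal{X}|.
\]
Designate one estimate $K_B$ of each key, with $K_A=K_{A,i}$. List the members of $\cA$ contained in $A$ as $B_1=A,B_2,\dots,B_p$, by nonincreasing size. Put $Z=(\bF,X^n_{A^c})$.

The pair $(\bF,X^n_{B_s^c})$ determines $Z$. For each $l<s$ it also determines an estimate of the key of $B_l$, since $B_l\not\subseteq B_s$. By \eqref{eq:secret},
\[
I(K_{B_s};Z,K_{B_1},\dots,K_{B_{s-1}})\le n\epsilon+p\eta.
\]
The chain rule gives
\[
H(K_{B_1},\dots,K_{B_p}|Z)\ge\sum_{s=1}^pH(K_{B_s})-p(n\epsilon+p\eta).
\]
Subtracting $H(K_{B_2},\dots,K_{B_p}|Z)\le\sum_{s\ge2}H(K_{B_s})$, we obtain
\[
H(K_A|Z,K_{B_2},\dots,K_{B_p})\ge H(K_A)-p(n\epsilon+p\eta).
\]
For every $B\ne A$, the conditioning variables determine an estimate of the key of $B$. It is listed if $B\subseteq A$, and it is a function of $Z$ otherwise. Conditioning on all the remaining estimates of these keys therefore costs at most $m|\cA|\eta$ more. \hfill$\square$

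\section{Proof of Corollary \ref{cor}}\label{app:cor}

Put $N=N_{\{1,2\}}$ and $V_C=\one_C\cdot V$, and take $\cQ_M=\cP$ in \eqref{eq:Q}. The space $\bigoplus_{C\in\cP}V_C$ has dimension $\dim V+T(\cP)$. If $\cQ_{\{1,2\}}$ has one block, we get $(|\cP|-1)R_S\le T(\cP)$.

If $\cQ_{\{1,2\}}$ has two blocks, then $R_P$ is added to the left side and $\one_{\{1\}}\cdot N$ is added to this space. When $\cP$ separates $1$ from $2$, the subspace $\one_{\{1\}}\cdot N$ is already included, so the right side remains $T(\cP)$.

When $1$ and $2$ lie in a block $C$, the right side grows by $\dim(V_C+\one_{\{1\}}\cdot N)-\dim V_C$. By duality, this is the dimension of the space of restrictions to $\one_{\{1\}}\cdot N$ of the linear forms that vanish on $V_C$. Such a form is a relation $\varphi(X_1)+\psi(X_{C\setminus\{1\}})=0$, and the functions $\varphi(X_1)$ that occur are exactly those making up $J_C$. The increase is thus the rank of $J_C$ on $N$. Given $X_3,\dots,X_m$, the source is uniform on a coset of $N$, so this rank is $H(J_C|X_3,\dots,X_m)$. \hfill$\square$

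\begin{thebibliography}{99}
\small
\bibitem{Maurer} U. M. Maurer, ``Secret key agreement by public discussion from common information,'' \emph{IEEE Trans. Inf. Theory}, vol. 39, no. 3, 1993.
\bibitem{AC} R. Ahlswede and I. Csisz\'ar, ``Common randomness in information theory and cryptography, Part I: Secret sharing,'' \emph{IEEE Trans. Inf. Theory}, vol. 39, no. 4, 1993.
\bibitem{CN} I. Csisz\'ar and P. Narayan, ``Secrecy capacities for multiple terminals,'' \emph{IEEE Trans. Inf. Theory}, vol. 50, no. 12, 2004.
\bibitem{CZ} C. Chan and L. Zheng, ``Mutual dependence for secret key agreement,'' in \emph{Proc. CISS}, 2010.
\bibitem{YN05} C. Ye and P. Narayan, ``The secret key--private key capacity region for three terminals,'' in \emph{Proc. IEEE ISIT}, 2005. arXiv:cs/0511047.
\bibitem{YN04} C. Ye and P. Narayan, ``The private key capacity region for three terminals,'' in \emph{Proc. IEEE ISIT}, 2004. arXiv:cs/0511051.
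\bibitem{ZLLW} H. Zhang, L. Lai, Y. Liang and H. Wang, ``The capacity region of the source-type model for secret key and private key generation,'' arXiv:1404.6471, 2014.
\bibitem{LH} L. Lai and S.-W. Ho, ``Simultaneously generating multiple keys and multi-commodity flow in networks,'' in \emph{Proc. IEEE ITW}, 2012.
\bibitem{ZLLS} H. Zhang, Y. Liang, L. Lai and S. Shamai, ``Multi-key generation over a cellular model with a helper,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, no. 6, 2017.
\bibitem{CY} R. A. Chou and A. Yener, ``Secret-key generation in many-to-one networks: An integrated game-theoretic and information-theoretic approach,'' arXiv:1710.04643.
\bibitem{CKVZ} C. Chan, N. Kashyap, P. K. Vippathalla and Q. Zhou, ``One-shot perfect secret key agreement for finite linear sources,'' arXiv:1901.05817.
\bibitem{VCKZ} P. K. Vippathalla, C. Chan, N. Kashyap and Q. Zhou, ``Wiretap secret key agreement via secure omniscience,'' arXiv:2112.00394.
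\bibitem{KM} J. K\"orner and K. Marton, ``How to encode the modulo-two sum of binary sources,'' \emph{IEEE Trans. Inf. Theory}, vol. 25, no. 2, 1979.
\bibitem{FR} M. Fortin and C. Reutenauer, ``Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank,'' \emph{S\'em. Lothar. Combin.}, vol. 52, 2004.
\bibitem{IQS} G. Ivanyos, Y. Qiao and K. V. Subrahmanyam, ``Non-commutative Edmonds' problem and matrix semi-invariants,'' \emph{Comput. Complexity}, vol. 26, 2017. arXiv:1508.00690.
\bibitem{BSZ} C. Bachoc, O. Serra and G. Z\'emor, ``Revisiting Kneser's theorem for field extensions,'' arXiv:1510.01354.
\bibitem{MZ} D. Mirandola and G. Z\'emor, ``Critical pairs for the product Singleton bound,'' arXiv:1501.06419.
\bibitem{TW} H. Tyagi and S. Watanabe, ``Converses for secret key agreement and secure computing,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, no. 9, 2015.
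\bibitem{GK} P. G\'acs and J. K\"orner, ``Common information is far less than mutual information,'' \emph{Probl. Control Inf. Theory}, vol. 2, 1973.
\bibitem{IQS2} G. Ivanyos, Y. Qiao and K. V. Subrahmanyam, ``Constructive non-commutative rank computation is in deterministic polynomial time,'' \emph{Comput. Complexity}, vol. 27, 2018.
\end{thebibliography}

\end{document}
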